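# Anisotropic capillary Alexandrov–Fenchel inequalities for non-convex, non-star-shaped hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Gao and Li proved sharp inequalities between the anisotropic capillary quermassintegrals of a strictly convex hypersurface in a half-space and its enclosed volume, under a condition on the Wulff shape. Gao and Li removed that condition but kept convexity. We prove these inequalities, with their equality case, for large classes of hypersurfaces that need not be convex or star-shaped. This covers every order, every Wulff shape and every contact parameter. One of our hypotheses constrains only the curvature of the horizontal sections and allows the mean curvature to change sign. The proof uses mass transport, slicing and Stokes' theorem instead of a flow.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, $N=n+1$ and $E=e_N$, and write $x=(x',x_N)\in\mathbb R^N$. Let $W\subset\mathbb R^N$ be a convex body with smooth, positively curved boundary and $0\in\operatorname{int}W$. Let $F$ be its support function and $F^0$ its gauge. For $z\ne0$ put
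$$G(z)=D^2\tfrac12(F^0)^2(z).$$
This is a scalar product that depends only on the direction of $z$.

Fix $\omega_0\in(-F(E),F(-E))$. As in [DGL], let $\widetilde W=W+\omega_0E^F$, where the vector $E^F$ satisfies $\langle E^F,E\rangle=1$ and $0\in\operatorname{int}\widetilde W$. The support function of $\widetilde W$ is $\widetilde F=F+\omega_0\langle\cdot,E^F\rangle$. Put $W^+=\widetilde W\cap\{x_N\ge0\}$.

Let $\Sigma\subset\{x_N\ge0\}$ be a smooth, compact, connected, embedded hypersurface with nonempty boundary $\Gamma=\Sigma\cap\{x_N=0\}$. Together with a region $\Omega_0\subset\{x_N=0\}$ it bounds a bounded open set $\Omega$. Let $\nu$ be the outward unit normal, $h=\langle d\nu(\cdot),\cdot\rangle$ the second fundamental form, and $\tilde\nu=D\widetilde F(\nu)$.

We always assume that $\Sigma$ is *anisotropic $\omega_0$-capillary*, meaning that $\tilde\nu_N=0$ on $\Gamma$. In particular $\nu\ne\pm E$ on $\Gamma$.

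The eigenvalues $\kappa_1\ge\dots\ge\kappa_n$ of $S=d\tilde\nu$ are the anisotropic principal curvatures. Put $H_j=\binom nj^{-1}\sigma_j(\kappa)$. The capillary quermassintegrals, in the form given in [DGL, §7], are
$$\mathcal V_k=\frac1N\int_\Sigma\widetilde F(\nu)H_{k-1}\,dA .$$
We study the inequality
$$\mathcal V_k\ \ge\ |\Omega|^{1-k/N}\,|W^+|^{k/N}.\tag{1}$$
In the isotropic case, $W$ is the unit ball and $\omega_0=-\cos\theta$, where $\theta$ is the contact angle.

### 1.2 Previous results

For $k=1$, (1) is the classical capillary isoperimetric inequality, which needs no curvature assumption. So let $k\ge2$.

**Convex hypersurfaces.** Ding, Gao and Li [DGL, Theorem 1.4] proved (1) for strictly convex $\Sigma$ and $k<n$. They assumed their Condition 1.1 on $(W,\omega_0)$, which reduces to $\theta\le\pi/2$ in the isotropic case treated in [MWW]. Gao and Li [GaL], extending [MWWX], removed Condition 1.1. They proved the general Alexandrov–Fenchel inequality for convex anisotropic capillary bodies.

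**Non-convex capillary hypersurfaces.** Wang, Weng and Xia [WWX] proved the Minkowski inequality for star-shaped, mean convex, isotropic capillary hypersurfaces. It implies (1) for $k=2$ in that class. An early version of their preprint announced higher orders for star-shaped hypersurfaces; the published version treats the Minkowski case.

**Closed hypersurfaces.** The closed isotropic analogue of (1) is known in the following cases:

- for star-shaped hypersurfaces with $H_1,\dots,H_{k-1}\ge0$ (Guan–Li [GuL]);
- without star-shapedness, when $H_1,\dots,H_k>0$ (Chang–Wang [CW] for $k=2,3$, and Qiu [Q] in general).

Further isotropic results concern $k=2$ [AFM], spiral-star-shaped domains [L], axisymmetric hypersurfaces [SW], and the top order for spheres [LL]. In the anisotropic case, Xia [X] treated $k=2$ for star-shaped hypersurfaces with $H_1>0$.

For a general Wulff shape and $3\le k<n$, I know of no earlier proof of (1) beyond the convex class, even for closed hypersurfaces.

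### 1.3 The new result

Let $M$ be a symmetric bilinear form and $g$ a scalar product on a vector space $L$. Write $\sigma_j(M;g)$ for the $j$-th elementary symmetric function of the eigenvalues of $M$ relative to $g$. Here $\sigma_0=1$, and $\sigma_j=0$ for $j<0$ or $j>\dim L$. Call $M$ *$k$-convex for $g$* if $\sigma_j(M;g)\ge0$ for $1\le j\le k$.

If $L\subset\mathbb R^N$, call $M$ *$(W,k)$-convex* if it is $k$-convex for $G(z)|_L$ for every $z\in\partial W$. We add the word *strictly* if all these inequalities are strict. When $W$ is the unit ball, this is ordinary $k$-convexity. A positive semidefinite form is $(W,k)$-convex for all $W$ and $k$.

Finally, put $L_x=T_x\Sigma\cap E^\perp$ and
$$P=\Big\{p\in\mathbb R^N:\ \tfrac12\partial_N(F^2)(p)+\omega_0\sqrt{1+F(p)^2}\ge0\Big\}.$$

**Theorem 1.** *Let $2\le k\le n$. Assume one of the following.*

**(A)** *The critical points of $x_N|_\Sigma$ are nondegenerate, and $h|_{L_x}$ is $(W,k)$-convex at every other point.*

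**(B)** *The form $h$ is $(W,k)$-convex everywhere, and $P$ is convex.*

**(C)** *$k<n$, and $h$ is strictly $(W,k+1)$-convex everywhere.*

*Then (1) holds. Equality holds if and only if $\overline\Omega=c+rW^+$ for some $r>0$ and some $c$ with $c_N=0$.*

Hypotheses (A) and (C) put no restriction on $W$ or $\omega_0$. The following special cases are more concrete.

**Corollary 2.** *The conclusion of Theorem 1 holds in each of these situations.*

1. *$W$, $\omega_0$ and $k\in\{2,\dots,n\}$ are arbitrary, $x_N|_\Sigma$ is a Morse function, and the horizontal sections of $\Omega$ have convex components.*
2. *$W$ is the unit ball, and either $\theta\le\pi/2$ and $H_1,\dots,H_k\ge0$, or $\theta\in(0,\pi)$, $k<n$ and $H_1,\dots,H_{k+1}>0$.*
3. *Condition 1.1 of [DGL] holds, and $h$ is $(\widetilde W,k)$-convex.*
4. *$W$ and $\omega_0$ are arbitrary, $k\le n-2$, and everywhere*
$$\kappa_{k+1}>0,\qquad \kappa_n>-\frac{\kappa_{k+1}}{\Lambda^2(k+1)(n-k-1)},$$
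*where $\Lambda$ satisfies $G(z)\le\Lambda G(z')$ for all $z,z'\in\partial W$.*

Case 1 contains every strictly convex capillary hypersurface. Thus, for $k\ge2$, it contains [DGL, Theorem 1.4] and the volume comparisons of [GaL]. Section 6 gives, for every $W$ and $\omega_0$, admissible hypersurfaces that are neither star-shaped nor mean convex, as well as ring-shaped ones. Along the way we extend Qiu's theorem to closed anisotropic hypersurfaces (Proposition 5(a)).

The theorem has two limitations. It compares $\mathcal V_k$ with the volume, not with $\mathcal V_l$ for $1\le l<k$. Also, for a general $W$, $(W,k)$-convexity of $h$ is stronger than $H_1,\dots,H_k\ge0$.

The use of mass transport for isoperimetric inequalities goes back to Knothe and Gromov, and for higher orders to [CW, Q]. The differential forms below come from the theory of normal cycles. The field $Z\circ D\phi$ below generalizes the field $Du/\sqrt{1+|Du|^2}$ in Trudinger's approach [T]. The main new steps are two homotopies from a transport map to $\tilde\nu$ along which the relevant Jacobian has a sign (Lemma 4 and Proposition 8).

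## 2. Preliminaries

### 2.1 Linear algebra

**Lemma 3.** *Let $M$ be $k$-convex for $g$, where $k\ge1$. Then:*

1. *$M+M'$ is $k$-convex for $g$ whenever $M'\ge0$;*
2. *the restriction of $M$ to any hyperplane is $(k-1)$-convex for $g$;*
3. *$M$ is $(k-1)$-convex for $g+p\otimes p$, for every covector $p$.*

*Proof.* The $k$-convex forms make up the closed Gårding cone. This cone is convex and contains the positive semidefinite forms [CNS], which gives part 1.

Use a $g$-orthonormal basis. For $j\le k-1$ and $t\ge0$, part 1 gives
$$0\le\sigma_{j+1}(M+t\,e^1\otimes e^1;g)=\sigma_{j+1}(M;g)+t\,\sigma_j(M|_{e_1^\perp};g).$$
Letting $t\to\infty$ proves part 2.

For part 3, choose the basis so that $p=ae^1$. Expanding in principal minors gives
$$\sigma_j(M;g+p\otimes p)=\frac{\sigma_j(M;g)+a^2\sigma_j(M|_{e_1^\perp};g)}{1+a^2},$$
which is nonnegative for $j\le k-1$. ∎

### 2.2 Two settings

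We also need the inequality for closed horizontal sections, so we treat two settings together.

Let $d\ge2$. Let $q\in C^{1,1}(\mathbb R^d)$ be smooth away from its minimum point, with $\min q<0$ and $C^{-1}I\le D^2q\le CI$. Put $K=\{q\le0\}$, and let $f$ be the support function of $K$.

- **Closed setting.** $\Omega\subset\mathbb R^d$ is a nonempty bounded open set with smooth boundary $\Sigma$, possibly disconnected. We put $\Gamma=\emptyset$ and $K_*=K$.
- **Capillary setting.** $d=N$, the sets $\Omega,\Sigma,\Gamma$ are as in §1.1, and $q(z)=\frac12\big(F^0(z-\omega_0E^F)^2-1\big)$. Thus $K=\widetilde W$ and $f=\widetilde F$, and the Hessians of $q$ are the forms $G(z)$. We put $K_*=W^+$.

In both settings let $S=d(Df(\nu))$ and $H_j=\binom{d-1}j^{-1}\sigma_j(S)$, and define
$$I_j(\Omega,K)=\frac1j\int_\Sigma f(\nu)\,\sigma_{j-1}(S)\,dA,\qquad 1\le j\le d.$$
In the capillary setting $I_k=\binom Nk\mathcal V_k$. So (1) is the case $j=k$ of
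$$I_j(\Omega,K)\ge\binom dj|\Omega|^{1-j/d}|K_*|^{j/d}.\tag{2}$$

For $\eta\ne0$ we have $Dq(Df(\eta))=\mu(\eta)\eta$ with $\mu(\eta)>0$. Differentiating gives
$$D^2q(Df(\eta))\big(D^2f(\eta)\xi,\,v\big)=\mu(\eta)\langle\xi,v\rangle\qquad(\xi\in\mathbb R^d,\ v\perp\eta).\tag{3}$$
Hence $S$ is diagonalizable, and its eigenvalues are those of $\mu(\nu)h$ relative to $D^2q(Df(\nu))$. In the capillary setting $\mu=1/F$.

### 2.3 Differential forms

On $\mathbb R^d\times\mathbb R^d$, with coordinates $(x,z)$, define $d$-forms $\Theta_j$ by
$$(dx_1+\tau\,dz_1)\wedge\dots\wedge(dx_d+\tau\,dz_d)=\sum_j\tau^j\,\Theta_j .$$
For $j\ge1$, let $\alpha_j$ be $1/j$ times the contraction of $\Theta_j$ with $\sum z_i\partial_{z_i}$. Since $\Theta_j$ is closed and has degree $j$ in $z$, Cartan's formula gives $d\alpha_j=\Theta_j$. We use three facts.

- On the graph of a map $T$ over an open set, $\Theta_j=\sigma_j(DT)\,dx$.
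- The form $\alpha_j$ vanishes when restricted to $\{x_d=z_d=0\}$.
- The integral of $\alpha_j$ over the graph of $Df(\nu)$ on $\Sigma$ is $I_j$. Indeed, if $(\nu,e_1,\dots,e_{d-1})$ is a positive orthonormal frame, then
$$\det\big(\tau Df(\nu),\,e_1+\tau Se_1,\dots,e_{d-1}+\tau Se_{d-1}\big)=\tau f(\nu)\det(I+\tau S).$$

Stokes' theorem holds for Lipschitz maps. It gives
$$I_j(\Omega,K)=\int_\Omega\sigma_j(DT)\,dx\tag{4}$$
for every Lipschitz extension $T$ of $Df(\nu)$, provided that $T_N=0$ on $\Omega_0$ in the capillary setting. Such extensions exist, because $\tilde\nu_N=0$ on $\Gamma$ and $\Sigma$ meets the plane transversally. In the closed setting, (4) shows that $I_j$ is unchanged when $K$ is translated.

### 2.4 A map onto the interior of $K$

On $\operatorname{int}K$ put $w=\sqrt{-2q}$ and $b=-w$. With $p=Db=Dq/w$ we have
$$D^2b=w^{-1}(D^2q+p\otimes p).$$
So $b$ is uniformly convex, and its gradient blows up at $\partial K$. Therefore $Db$ has a Lipschitz inverse $Z:\mathbb R^d\to\operatorname{int}K$. It is smooth for $p\neq0$, and
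$$DZ(p)=w\,(D^2q+p\otimes p)^{-1},\tag{5}$$
where $w$ and $D^2q$ are evaluated at $Z(p)$.

We have $w|p|=|Dq|\le C$, and $Dq(Z(p))$ is a positive multiple of $p$. It follows that
$$|DZ(p)|\le\frac C{1+|p|},\qquad Z(p)-Df(p)\to0\quad\text{as }|p|\to\infty.\tag{6}$$

In the capillary setting, $Z(p)=\omega_0E^F+D\sqrt{1+F^2}\,(p)$. Thus $P=\{Z_N\ge0\}$. By (5) and (6), $Z_N(p',p_N)$ increases strictly in $p_N$ from $-\widetilde F(-E)<0$ to $\widetilde F(E)>0$. Hence
$$P=\{p_N\ge\gamma(p')\}\tag{7}$$
for a continuous function $\gamma:\mathbb R^n\to\mathbb R$.

## 3. The transport argument

**Lemma 4.** *Let $Y\subset\mathbb R^d$ be a submanifold of codimension $m\ge1$, with pointwise independent normal fields $n_1,\dots,n_m$. Let $\phi$ be smooth, and put*
$$p(x,s)=D\phi(x)+\sum_a s_an_a(x).$$
*Orient $Y\times\mathbb R^m$ so that $(x,s)\mapsto x+\sum s_an_a$ preserves orientation at $s=0$.*

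*Then, almost everywhere, the pullback of $\Theta_j$ by $(x,s)\mapsto(x,Z(p))$ is a positive multiple of $\sigma_{j-m}(M;g)$ times the volume form, where*
$$M=\Big(D^2\phi+\sum_a s_a\langle dn_a(\cdot),\cdot\rangle\Big)\Big|_{T_xY},\qquad g=\big(D^2q(Z(p))+p\otimes p\big)\big|_{T_xY}.$$

*Proof.* For each $x$, at most one $s$ gives $p=0$, so we may assume $p\ne0$. Let $A=DZ(p)$. Choose an orthonormal basis $(e_i)$ of $T_xY$ with $J=\det(n_1,\dots,n_m,e_1,\dots,e_{d-m})>0$.

On the frame $(\partial_{s_1},\dots,\partial_{s_m},e_1,\dots,e_{d-m})$, the pullback of $\sum\tau^j\Theta_j$ equals
$$\det\big(\tau An_1,\dots,\tau An_m,\ e_1+\tau A\partial_1p,\dots,e_{d-m}+\tau A\partial_{d-m}p\big).$$
Factor out $A$, and use the first $m$ columns to remove the normal components of the others. The result is
$$\tau^mJ\,\det A\ \det\big(\langle A^{-1}e_i,e_l\rangle+\tau M(e_i,e_l)\big)_{i,l}.$$
By (5), the restriction of $A^{-1}$ to $T_xY$ is $g/w$. Comparing coefficients of $\tau^j$ proves the lemma. ∎

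**Proposition 5.**

*(a) In the closed setting, let $1\le j\le d$. If $h$ is $j$-convex for every Hessian of $q$, then (2) holds.*

*(b) Under hypothesis (B), inequality (1) holds.*

*Proof.* In case (b) put $j=k$. We first show that
$$\int_\Omega\sigma_j\big(D(Z\circ D\phi)\big)\,dx\le I_j(\Omega,K)\tag{8}$$
for every smooth convex $\phi$ on $\mathbb R^d$. In case (b) we assume in addition that $D\phi$ takes values in $P$.

**Step 1: the closed case.** Attach the collar $\Sigma\times[0,R]$ to $\Omega$. Map $\Omega$ by $x\mapsto(x,Z(D\phi))$, and map the collar by
$$(x,s)\mapsto\big(x,\,Z(D\phi(x)+s\nu(x))\big).$$
By parts 1 and 3 of Lemma 3, the form $D^2\phi+sh$ on $T_x\Sigma$ is $(j-1)$-convex for $D^2q+p\otimes p$. Lemma 4 then shows that $\Theta_j\ge0$ on the collar.

By Stokes' theorem, the left side of (8) is at most the integral of $\alpha_j$ over the graph of $T_R=Z(D\phi+R\nu)$ on $\Sigma$.

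By (6), $T_R\to Df(\nu)$ uniformly as $R\to\infty$, and the differentials $dT_R=DZ\,(D^2\phi+R\,d\nu)$ stay bounded. So the minors of $dT_R$ converge weakly-* to those of $S$, and the integral of $\alpha_j$ tends to $I_j$. This proves (8).

**Step 2: the capillary case.** We first claim that
$$P+s\nu(x)\subset P\qquad(x\in\Gamma,\ s\ge0).\tag{9}$$
Let $x\in\Gamma$. Since $\nu\neq\pm E$, the function $a\mapsto\partial_N\widetilde F(\nu+aE)$ is strictly increasing, and it vanishes at $a=0$. By (6), for each $\varepsilon>0$ we have $R(\nu+\varepsilon E)\in P$ for all large $R$. Thus $\nu+\varepsilon E$ is a recession direction of the closed convex set $P$. Letting $\varepsilon\to0$ gives (9).

For $p\in P$ put $t^*(p)=p_N-\gamma(p')\ge0$, so that $Z_N(p-t^*(p)E)=0$. Since $\gamma$ is convex, $t^*$ is locally Lipschitz. Consider the four pieces
$$\begin{aligned}
Y_0&=\Omega,\qquad Y_1=\Sigma\times[0,R],\\
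Y_2&=\{(x,t):x\in\Omega_0,\ 0\le t\le t^*(D\phi(x))\},\\
Y_3&=\{(x,s,t):x\in\Gamma,\ 0\le s\le R,\ 0\le t\le t^*(D\phi(x)+s\nu(x))\}.
\end{aligned}$$
The upper limit for $t$ in $Y_3$ is nonnegative by (9). Map each piece by
$$(x,s,t)\mapsto\big(x,\ Z(D\phi(x)+s\nu(x)-tE)\big),$$
with absent variables set to zero, and orient the pieces as in Lemma 4.

For small $s,t\ge0$, the points $x+s\nu-tE$ of these four types tile a neighbourhood of $\overline\Omega$. Hence common faces carry opposite orientations and cancel.

The form $\Theta_k$ is nonnegative on the three attached pieces:

- On $Y_1$, this was shown in Step 1.
- On $Y_2$, the form $M$ of Lemma 4 is a restriction of $D^2\phi\ge0$.
- On $Y_3$, we have $m=2$ and $M=(D^2\phi+sh)|_{T_x\Gamma}$. This is $(k-2)$-convex for $g$ by Lemma 3.

Three kinds of boundary faces remain.

- On the faces $t=t^*$ we have $x_N=z_N=0$, so $\alpha_k$ vanishes.
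- The integral over $\Sigma\times\{R\}$ tends to $I_k$, as in Step 1.
- The integral over $Y_3\cap\{s=R\}$ tends to zero, as we now show.

For each $\varepsilon>0$, (6) gives
$$Z_N(D\phi+R\nu-\varepsilon RE)\to\partial_N\widetilde F(\nu-\varepsilon E)<0$$
uniformly on $\Gamma$. Hence $t^*=o(R)$ on this face. There we also have $\partial_tx=0$ and $\partial_tz=O(1/R)$, while the derivatives along $\Gamma$ are bounded. So the integral is $o(1)$.

Stokes' theorem and $R\to\infty$ now give (8).

**Step 3: the choice of $\phi$.** Let $O$ be a nonempty open set whose closure is compact in $\operatorname{int}K_*\setminus\{Z(0)\}$. We use the theorems of Brenier and McCann [V, Theorems 2.12 and 4.8]. They give a convex function $\phi$ whose gradient pushes $|\Omega|^{-1}1_\Omega\,dx$ forward to $|O|^{-1}1_{Db(O)}\det DZ\,dp$, and which satisfies
$$\det\big(DZ(D\phi)\,D^2\phi\big)=|O|/|\Omega|\qquad\text{a.e. in }\Omega .$$
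Here $D^2\phi$ is the Alexandrov Hessian.

Replace $\phi$ by the supremum of its supporting affine functions with slopes in $Db(O)$. This does not change $\phi$ on $\Omega$. Now $\phi$ is finite on $\mathbb R^d$, and its gradient lies in the closed convex hull of $Db(O)$. In case (b), that hull is contained in $P$.

So (8) applies to the mollifications $\phi_\varepsilon$. Their gradients and Hessians converge almost everywhere to $D\phi$ and $D^2\phi$, and $D\phi\ne0$ almost everywhere in $\Omega$.

The integrands in (8) are nonnegative. Indeed, $DZ\,D^2\phi_\varepsilon$ has nonnegative eigenvalues, and $D(Z\circ D\phi_\varepsilon)=0$ almost everywhere on $\{D\phi_\varepsilon=0\}$. Fatou's lemma and Maclaurin's inequality give
$$I_j\ge\int_\Omega\sigma_j\big(DZ(D\phi)D^2\phi\big)\,dx\ge\binom dj|\Omega|\Big(\frac{|O|}{|\Omega|}\Big)^{j/d}.$$
Letting $|O|\to|K_*|$ proves (2). ∎

## 4. Equality

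In either setting, let $U$ be the set of points of $\Sigma\setminus\Gamma$ where $h$ is positive definite. Put $r=(|\Omega|/|K_*|)^{1/d}$.

We first record a covering property:

$(*)$ *The image under $Df(\nu)$ of the set $\{x\in\Sigma\setminus\Gamma:h\ge0\}$ contains $\partial K$ in the closed setting. It contains $\partial\widetilde W\cap\{z_N>0\}$ in the capillary setting.*

To see this, let $\eta$ be the outer unit normal of $K$ at such a point $z$, and maximize $\langle x,\eta\rangle$ over $\overline\Omega$. In the capillary setting, a maximum on $\{x_N=0\}$ would force either $\eta=-E$, or $\eta=s\nu(x)-tE$ with $x\in\Gamma$, $s>0$ and $t\ge0$. In both cases $z_N=\partial_N\widetilde F(\eta)\le0$, a contradiction. So in both settings the maximum is attained on $\Sigma\setminus\Gamma$, where $\nu=\eta$ and $h\ge0$.

**Lemma 6.** *Let $1\le j\le d-1$. Suppose that equality holds in (2) and that $H_{j-1}\ge0$ on $\Sigma$. Suppose also that (2) remains true along every variation compactly supported in $U$, for small values of the parameter. Then $U\ne\emptyset$, and $S=r^{-1}I$ on every component of $\Sigma$ that meets $U$.*

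*Proof.* We may assume $f>0$ on the unit sphere, after translating $K$ in the closed setting.

Consider a variation with normal speed $v\in C_c^\infty(U)$. The velocity $\dot z$ of $Df(\nu)$ is tangent to $\Sigma$, so
$$\det(v\nu+\tau\dot z,\ e_1+\tau Se_1,\dots,e_{d-1}+\tau Se_{d-1})=v\det(I+\tau S).$$
Since $d\alpha_j=\Theta_j$, the first variation of $I_j$ is $\int v\,\sigma_j(S)$. The first variation of $|\Omega|$ is $\int v$. The deficit in (2) is stationary, and therefore $H_j=r^{-j}$ on $U$.

The map $Df(\nu)$ has Jacobian $H_{d-1}$. The integral of $\langle z,\nu\rangle$ over the part of $\partial K$ named in $(*)$ is $d\,|K_*|$. The area formula and Maclaurin's inequalities give
$$d\,|K_*|\le\int_Uf(\nu)H_{d-1}\le\int_Uf(\nu)H_{j-1}H_j^{(d-j)/j}\le r^{j-d}\int_\Sigma f(\nu)H_{j-1}=d\,|K_*|.$$
The last step is the assumed equality in (2).

Thus $U\neq\emptyset$, and equality holds in Maclaurin's inequalities on $U$. This forces $S=r^{-1}I$ on $U$. By continuity, $U$ is both open and closed in $\Sigma\setminus\Gamma$, which proves the lemma. ∎

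**Corollary 7.** *If $j\le d-1$ and equality holds in Proposition 5(a), then $\overline\Omega$ is a translate of $rK$.*

*Proof.* By (3), $H_{j-1}\ge0$. Small variations compactly supported in $U$ keep $h$ positive definite on their support, so they preserve the hypothesis. Hence Lemma 6 applies.

On each component of $\Sigma$, the form $h$ is definite at a point farthest from the origin. Being $1$-convex, it is positive definite there. So every component meets $U$, and $x-rDf(\nu)$ is constant on each component.

Thus $\overline\Omega$ is a disjoint union of translates of $rK$. Since $|\Omega|=r^d|K|$, there is only one. ∎

**Proof of Theorem 1 under (B).** The inequality is Proposition 5(b).

Suppose equality holds. Lemma 6 applies, as in the last proof. Since $\Sigma$ is connected, $S=r^{-1}I$ everywhere. Hence $x=c+r\tilde\nu$ for a constant vector $c$. Evaluating on $\Gamma$ gives $c_N=0$, and $(*)$ then gives $\overline\Omega=c+rW^+$.

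Conversely, for $c+rW^+$ we have $H_{k-1}=r^{1-k}$ and $\int_\Sigma\widetilde F(\nu)=Nr^n|W^+|$. So equality holds in (1). ∎

## 5. The slicing argument

We work in the capillary setting, with $2\le k\le n$. Assume that $x_N|_\Sigma$ has only nondegenerate critical points. There are finitely many of them, and none lies on $\Gamma$. Let $\Sigma^*$ be their complement, let $\ell=\max_\Sigma x_N$, and put
$$\Omega_t=\{x':(x',t)\in\Omega\}\quad(t>0),\qquad W_\zeta=\{z':(z',\zeta)\in\widetilde W\}\quad(0\le\zeta<\widetilde F(E)).$$

For a regular value $t\in(0,\ell)$, the set $\Omega_t\subset\mathbb R^n$ is nonempty and has smooth boundary. Its outer normal is $\hat\nu=\nu'/|\nu'|$, and its second fundamental form is $|\nu'|^{-1}h|_{L_x}$.

The pair $(\Omega_t,W_\zeta)$ belongs to the closed setting, with $d=n$ and defining function $q(\cdot,\zeta)$. The Hessians of this function are restrictions of the forms $G(z)$.

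Let $\zeta:[0,\ell]\to[0,\widetilde F(E))$ be Lipschitz, with $\zeta(0)=0$. For $x\in\Sigma^*$, the function $a\mapsto\partial_N\widetilde F(\nu+aE)$ is an increasing diffeomorphism from $\mathbb R$ onto $(-\widetilde F(-E),\widetilde F(E))$. Let $a_0(x)$ be the point where it equals $\zeta(x_N)$. With $\eta=\nu+aE$, define
$$\mathcal R_\zeta(x)=\int_0^{a_0(x)}a\ \partial_N^2F(\eta)\,F(\eta)^{1-k}\,\sigma_{k-1}\big(h|_{L_x};\,G(DF(\eta))\big)\,da .$$
If $h|_{L_x}$ is $(W,k-1)$-convex, then $\mathcal R_\zeta(x)\ge0$, whatever the sign of $a_0(x)$.

**Proposition 8.** *With no assumption on the signs of the curvatures,*
$$I_k(\Omega,\widetilde W)=\int_0^\ell\Big[I_k(\Omega_t,W_{\zeta(t)})+\zeta'(t)\,I_{k-1}(\Omega_t,W_{\zeta(t)})\Big]dt+\lim_{\varepsilon\to0}\int_{\Sigma_\varepsilon}\mathcal R_\zeta\,dA,$$
*where $\Sigma_\varepsilon$ is $\Sigma$ with the geodesic $\varepsilon$-balls about the critical points removed.*

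*Proof.* Let $\alpha'_j$ be the forms of §2.3 in the variables $(x',z')$. Put
$$\beta=\alpha_k'\wedge dx_N+\alpha'_{k-1}\wedge dz_N .$$
Then $d\beta=\Theta_k$, and $\beta$ vanishes on $\{x_N=z_N=0\}$. By Stokes' theorem and (4), the integral of $\beta$ over the graph of $\tilde\nu$ is $I_k(\Omega,\widetilde W)$. Each term of $\beta$ contains exactly $k-1$ factors $dz_i$.

We apply Stokes' theorem to the map
$$(x,a)\mapsto\big(x,\,D\widetilde F(\nu(x)+aE)\big),\qquad x\in\Sigma_\varepsilon,\quad a\text{ running from }0\text{ to }a_0(x).$$

*The interior term.* Let $A=D^2F(\eta)$ and $G=G(DF(\eta))$. Choose a positive orthonormal frame $(\nu,e_1,\dots,e_n)$ with $e_1,\dots,e_{n-1}\in L_x$. On $(\partial_a,e_1,\dots,e_n)$, the pullback of $\sum\tau^j\Theta_j$ equals
$$\det\big(\tau AE,\ e_1+\tau A\,d\nu(e_1),\dots,e_n+\tau A\,d\nu(e_n)\big).$$

Both $L_x$ and the image of $A$ lie in the hyperplane $\eta^\perp$. So the term $\tau A\,d\nu(e_n)$ contributes nothing to the determinant.

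By (3), the nonzero vector $AE$ spans the $G$-orthogonal complement of $L_x$ in $\eta^\perp$. Also by (3), for $i<n$,
$$A\,d\nu(e_i)\equiv F(\eta)^{-1}\hat Se_i\pmod{AE},\qquad\text{where }\hat S=(G|_{L_x})^{-1}h|_{L_x}.$$
The determinant is therefore
$$\tau\langle AE,\nu\rangle\det\big(I+\tau F(\eta)^{-1}\hat S\big).$$
Since $A\eta=0$, we have $\langle AE,\nu\rangle=-a\,\partial_N^2F(\eta)$. Hence the integral of $\Theta_k$ over the homotopy is $-\int_{\Sigma_\varepsilon}\mathcal R_\zeta$.

By Stokes' theorem, this equals the integral of $\beta$ over the face $a=a_0$, minus its integral over the face $a=0$, plus the lateral terms.

*The lateral faces.* On $\Gamma$ we have $a_0=0$, by the capillary condition and $\zeta(0)=0$. So $\Gamma$ contributes nothing.

On an $\varepsilon$-sphere about a critical point, nondegeneracy gives $|\nu'|\ge c\varepsilon$. Hence $|d\hat\nu|\le C/\varepsilon$. Reparametrize this lateral face by
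$$z=D\widetilde F(\sin\psi\,\hat\nu+\cos\psi\,E),$$
where $\psi$ ranges over a subinterval of $(0,\pi)$.

Then $\partial_\psi x=0$ and $\partial_\psi z=O(1)$. So one factor $dz_i$ of $\beta$ must be evaluated on $\partial_\psi$, and each of the other $k-2$ such factors is $O(1/\varepsilon)$. The contribution is $O(\varepsilon^{n-1}\varepsilon^{2-k})$, which tends to zero because $k\le n$.

*The face $a=a_0$.* At height $x_N=t$, we have $z=(z',\zeta(t))$, where $z'$ is the point of $\partial W_{\zeta(t)}$ with outer normal $\hat\nu$. So $\beta$ pulls back to
$$(\alpha'_k+\zeta'\alpha'_{k-1})\wedge dt.$$
At distance $\delta$ from the critical set this form is $O(\delta^{1-k})$, so it is integrable on $\Sigma$. By Fubini's theorem and §2.3, its integral is the $t$-integral in the statement.

Letting $\varepsilon\to0$ completes the proof. ∎

**Proof of Theorem 1 under (A).** Put $\rho_*=(|W^+|/|\Omega|)^{1/N}$. For $0<\rho\le\rho_*$, define $\zeta_\rho$ by
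$$\int_0^{\zeta_\rho(t)}|W_s|\,ds=\rho^N\int_0^t|\Omega_s|\,ds .$$
At regular values $t\in(0,\ell)$,
$$\zeta_\rho'(t)=\rho^N|\Omega_t|\big/|W_{\zeta_\rho(t)}|.$$

For $\rho<\rho_*$, the function $\zeta_\rho$ stays away from $\widetilde F(E)$ and is Lipschitz. So Proposition 8 applies. All integrands in it are nonnegative, by (A) and (3).

Let $\rho\uparrow\rho_*$, and write $\zeta=\zeta_{\rho_*}$. Since $\zeta(t)<\widetilde F(E)$ for $t<\ell$, the integrands converge at every regular $t$ and at every $x\in\Sigma^*$. Fatou's lemma gives
$$I_k(\Omega,\widetilde W)\ge\int_0^\ell\Big[I_k(\Omega_t,W_{\zeta})+\zeta'I_{k-1}(\Omega_t,W_{\zeta})\Big]dt+\int_{\Sigma^*}\mathcal R_\zeta .\tag{10}$$

Put $\lambda(t)=(|W_{\zeta(t)}|/|\Omega_t|)^{1/n}$, so that $\lambda^n\zeta'=\rho_*^N$. Apply Proposition 5(a) to the section $\Omega_t$, with $j=k$ and with $j=k-1$. Together with Maclaurin's inequality in $N$ variables, this gives
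$$\begin{aligned}
I_k(\Omega_t,W_\zeta)+\zeta'I_{k-1}(\Omega_t,W_\zeta)
&\ge|\Omega_t|\Big[\binom nk\lambda^k+\binom n{k-1}\lambda^{k-1}\zeta'\Big]\\
&=|\Omega_t|\,\sigma_k(\lambda,\dots,\lambda,\zeta')\ \ge\ \binom Nk\rho_*^k\,|\Omega_t| .
\end{aligned}\tag{11}$$
Integrating in $t$ and using $\mathcal R_\zeta\ge0$ proves (1).

Now suppose equality holds in (1). Then $\mathcal R_\zeta=0$ almost everywhere, and both inequalities in (11) are equalities for almost every $t$.

Since $k<N$, equality in Maclaurin's inequality gives $\lambda=\zeta'=\rho_*$. Corollary 7, with $j=k-1$, shows that $\overline{\Omega_t}$ is a translate of $\rho_*^{-1}W_{\zeta(t)}$ for almost every $t$.

In particular, $h|_{L_x}$ is positive definite for almost every $x$. Then $\mathcal R_\zeta=0$ forces $a_0=0$ almost everywhere, and by continuity on all of $\Sigma^*$. This has two consequences:

- We have $\tilde\nu_N=\zeta(x_N)=\rho_*x_N$. So $S-\rho_*I$ maps $T_x\Sigma$ into $L_x$.
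- The vector $\tilde\nu-\rho_*x$ is constant on almost every level set of $x_N$. So $S-\rho_*I$ vanishes on $L_x$ for almost every $x$.

Therefore $(S-\rho_*I)^2=0$ on $\Sigma$. Since $S$ is diagonalizable, $S=\rho_*I$. As at the end of §4, it follows that $\overline\Omega=c+\rho_*^{-1}W^+$ with $c_N=0$. ∎

**Proof of Theorem 1 under (C).** Approximate $x_N|_\Sigma$ smoothly by Morse functions $u$ that agree with it near $\Gamma$. The hypersurfaces $\{(x',u(x)):x\in\Sigma\}$ are still capillary. They still satisfy (C), because (C) is an open condition.

By part 2 of Lemma 3 they satisfy (A), and hence (1). Passing to the limit gives (1) for $\Sigma$. The equality case follows from Lemma 6, exactly as under (B). ∎

## 6. Proof of Corollary 2, and examples

**Case 1.** Here $h|_{L_x}\ge0$ on $\Sigma^*$, so (A) holds for every $k$.

**Case 2.** Here $G(z)=I$ and $P=\{p_N\ge\cos\theta\sqrt{1+|p|^2}\}$. This set is convex when $\cos\theta\ge0$. So the first alternative gives (B), and the second gives (C).

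**Case 3.** Replacing $(W,\omega_0)$ by $(\widetilde W,0)$ changes neither the capillary condition nor inequality (1). It also preserves Condition 1.1, by [DGL, Remark 1.1(4)]. So we may assume $\omega_0=0$, and we must show that $P$ is convex.

Let $Q=D^3q$. For $z\in\partial W\cap E^\perp$ with unit normal $\nu$, differentiating $Dq(DF(\eta))=\eta/F(\eta)$ at $\eta=\nu$ gives $F(\nu)D^2F(\nu)E=G(z)^{-1}E$. So Condition 1.1 says that
$$Q(z)\big(Y,Y,G(z)^{-1}E\big)\ge0\tag{12}$$
for all such $z$ and all $Y$ tangent to $\partial W\cap E^\perp$ at $z$. Since $Q(z)(z,\cdot,\cdot)=0$ and $Q$ is homogeneous, (12) holds for all horizontal $Y$ and all horizontal $z\ne0$.

The map $D(F^2/2)$ is the inverse of $Dq$. Hence $\partial P\setminus\{0\}$ is parametrized by $z\mapsto Dq(z)$ for $z\in E^\perp\setminus\{0\}$. Its tangent space is $G(z)E^\perp$, and $G(z)^{-1}E$ is an upward normal.

Thus (12) says that the function $\gamma$ in (7) has $D^2\gamma\ge0$ away from the origin. Since $\gamma$ is continuous and $n\ge2$, it is convex. So (B) holds.

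**Case 4.** Put $m=k+1$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $h/F(\nu)$ relative to $G(z)$. By (3) and the min–max principle, $\lambda_i=c_i\kappa_i$ with $c_i\in[\Lambda^{-1},\Lambda]$. So $\lambda_m>0$ and $\lambda_n\ge-\delta\lambda_m$ for some $0\le\delta<1/(m(n-m))$.

Hence $\lambda/\lambda_m$ dominates, entry by entry, the vector with $m$ entries $1$ and $n-m$ entries $-\delta$. That vector is an average of permutations of
$$(\underbrace{1,\dots,1}_m,-a,0,\dots,0),\qquad a=(n-m)\delta<1/m .$$
For this last vector, $\sigma_j=\binom mj-a\binom m{j-1}>0$ when $1\le j\le m$. The open Gårding cone is convex and is preserved by adding nonnegative vectors. So $\lambda$ is strictly $m$-convex, and (C) holds. ∎

**Examples.** Let $W$ and $\omega_0$ be arbitrary.

*Deformed caps.* Apply to $W^+$ a diffeomorphism
$$(x',t)\mapsto(c(t)+\varrho(t)x',\,t),$$
where $c$ and $\varrho>0$ are smooth, with $c=0$ and $\varrho=1$ near $t=0$. The image is capillary, its height function is Morse, and its horizontal sections are convex. So (1) holds for every $k$. Taking $\varrho''$ large and positive at some height makes $H_1$ negative there. Taking $c$ with large zigzags makes the set fail to be star-shaped about any point.

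*Rings.* Let $\mathcal C$ be a smooth simple closed curve in $\{x_N=0\}$. For small $\varepsilon>0$ put
$$\Sigma=\partial(\mathcal C+\varepsilon\widetilde W)\cap\{x_N\ge0\}.$$
Its points have the form $y+\varepsilon\tilde\nu$ with $y\in\mathcal C$, so $\Sigma$ is capillary. Of its anisotropic principal curvatures, $n-1$ equal $1/\varepsilon$, and the remaining one stays bounded as $\varepsilon\to0$. By the proof of Case 4, $h$ is strictly $(W,n-1)$-convex for small $\varepsilon$.

These rings are not contractible. They satisfy (C) for $2\le k\le n-2$, and they satisfy (B) for $2\le k\le n-1$ whenever $P$ is convex.

## References

[AFM] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Minkowski inequalities via nonlinear potential theory*, Arch. Ration. Mech. Anal. 244 (2022).

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985).

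[CW] S.-Y. A. Chang, Y. Wang, *Some higher order isoperimetric inequalities via the method of optimal transport*, arXiv:1305.3004.

[DGL] S. Ding, J. Gao, G. Li, *Anisotropic mean curvature type flow and capillary Alexandrov–Fenchel inequalities*, arXiv:2408.10740.

[GaL] J. Gao, G. Li, *Alexandrov–Fenchel inequalities for convex anisotropic capillary hypersurfaces in the half-space*, arXiv:2507.04796.

[GuL] P. Guan, J. Li, *The quermassintegral inequalities for $k$-convex starshaped domains*, Adv. Math. 221 (2009).

[L] J. Li, *The quermassintegral inequalities for $k$-convex spiral-star-shaped domains*, arXiv:2610.35394.

[LL] J. Li, X. Li, *Minkowski inequality for mean-convex spheres*, arXiv:2612.04335.

[MWW] X. Mei, G. Wang, L. Weng, *A constrained mean curvature flow and Alexandrov–Fenchel inequalities*, Int. Math. Res. Not. (2024), no. 1.

[MWWX] X. Mei, G. Wang, L. Weng, C. Xia, *Alexandrov–Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II*, arXiv:2408.13655.

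[Q] G. Qiu, *A family of higher-order isoperimetric inequalities*, Commun. Contemp. Math. 17 (2015).

[SW] W. Sheng, Y. Wang, *Alexandrov–Fenchel inequalities for closed axisymmetric hypersurfaces*, arXiv:2610.15311.

[T] N. S. Trudinger, *Isoperimetric inequalities for quermassintegrals*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994).

[V] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.

[WWX] G. Wang, L. Weng, C. Xia, *A Minkowski-type inequality for capillary hypersurfaces in a half-space*, J. Funct. Anal. 287 (2024); arXiv:2209.13516.

[X] C. Xia, *Inverse anisotropic mean curvature flow and a Minkowski type inequality*, Adv. Math. 315 (2017).
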